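\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\can}{2^{\omega}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\conc}{{}^\frown}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\B}{\mathbf B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[One random real turns two inequalities into equalities]
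{One random real turns two inequalities of Cicho\'n's diagram into equalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E40}

\begin{abstract}
We prove in ZFC that after one random real is added, $\cov(\N)$ equals the
ground model $\non(\M)$ and $\non(\N)$ equals the ground model $\cov(\M)$.
This replaces bounds of Bartoszy\'nski, Ros{\l}anowski and Shelah by exact
values. The corresponding criteria for pairs of models are exact too. One of
them shows that an infinitely equal real followed by a random real always
produces a Cohen real.
\end{abstract}
\maketitle

\section{Introduction}

This paper treats the two problems studied by Bartoszy\'nski, Ros{\l}anowski
and Shelah in \cite{BRS00}. For each of them that paper obtains a lower bound
called $\kappa^*$. We show that in both cases the exact answer is $\non(\M)$.

The first problem asks what happens to the null ideal $\N$ when we force with
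$\B$, the algebra for one random real. As usual, $\M$ is the meager ideal.

\begin{definition}[\cite{BRS96}]
Below, $F$ ranges over Borel maps $\can\to\can$, $H$ over null subsets of
$\can\times\can$, and $B$ over Borel subsets of $\can$ of positive measure.
\begin{enumerate}
\item $\cov^\star(\N)$ is the least size of a family $\mathcal A$ of sets $H$
such that
\[(\forall F)(\forall B)(\exists H\in\mathcal A)
\big(\{x\in B:(x,F(x))\in H\}\notin\N\big).\]
\item $\non^\star(\N)$ is the least size of a family $\mathcal F$ of maps $F$
such that
\[(\forall H)(\forall B)(\exists F\in\mathcal F)
\big(\{x\in B:(x,F(x))\notin H\}\notin\N\big).\]
\end{enumerate}
\end{definition}

\begin{proposition}[{\cite[3.2]{BRS96}}]\label{star}
The values of $\cov(\N)$ and $\non(\N)$ in $\V^{\B}$ are $\cov^\star(\N)$ and
$\non^\star(\N)$, respectively.\qed
\end{proposition}

Let $\kappa^*$ be the supremum, over $f\in(\omega\setminus\{0\})^\omega$, of
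the least size of a set $E\subseteq\prod_n f(n)$ such that each member of
$\prod_n f(n)$ agrees infinitely often with a member of $E$. Its dual
$\lambda^*$ is the least size of a set of reals which is not of strong measure
zero. The earlier results are these:
\begin{enumerate}
\item $\max\{\cov(\N),\gb\}\le\cov^\star(\N)\le\non(\M)$ and
$\cov(\M)\le\non^\star(\N)\le\min\{\non(\N),\gd\}$ (Krawczyk, Pawlikowski; see
\cite{Paw86,BRS96});
\item consistently, $\cov^\star(\N)>\max\{\cov(\N),\gb\}$ (\cite{BRS96});
\item $\cov^\star(\N)\ge\kappa^*$ and $\non^\star(\N)\le\lambda^*$
(\cite[3.3]{BRS00});
\item $\cov^\star(\N)=\non(\M)$ provided $\cov^\star(\N)\ge\gd$, and
$\non^\star(\N)=\cov(\M)$ provided $\non^\star(\N)\le\gb$ (\cite[3.7]{BRS00}).
\end{enumerate}
The consistency of $\cov^\star(\N)<\non(\M)$ was announced in
\cite[3.11]{BRS96}. The $\baire$--bounding forcing intended for the proof was
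shown in \cite{BRS00} not to exist, but the statement itself was left
undecided. We know of no later improvement of (3) and (4). Here we prove that
\begin{itemize}
\item $\cov^\star(\N)=\non(\M)$ and $\non^\star(\N)=\cov(\M)$ hold in ZFC.
\end{itemize}
More precisely, for any models $\V\subseteq\V^*$ and any $r$ random over
$\V^*$:
\begin{description}
\item[a] $\V^*[r]$ has a random real over $\V[r]$ if and only if $\V^*$ has an
eventually different real over $\V$;
\item[b] $\V[r]\cap\can$ is null in $\V^*[r]$ if and only if $\V^*[r]$ has a
Cohen real over $\V[r]$, if and only if $\V^*$ has an infinitely equal real
over $\V$.
\end{description}
Section 2 proves {\bf a} and {\bf b}. Section 3 deals with the cardinals, and
also computes $\cov(\N)$ after adding any infinite number of random reals.

The second problem comes from \cite{RS96} and concerns the following notion.

\begin{definition}\label{deflarge}
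Let $\V\subseteq\V^*$. An infinite and co-infinite $X\subseteq\omega$ in
$\V^*$ is \emph{$(2,0)$--large over $\V$} if, whenever
$\langle K_n:n\in\omega\rangle\in\V$ consists of pairwise disjoint
two-element subsets of $\omega$, the set $X$ meets all but finitely many $K_n$.
\end{definition}

By \cite[1.8]{RS96}, the absence of such a set is equivalent to the
\emph{$R^\exists_0$--localization property} of the extension; the reader may
take this as the definition. The property holds if $\V\cap\can$ is not meager
in $\V^*$. A counterexample to the converse was expected in \cite{RS96}, and
\cite{BRS00} ruled out proper $\baire$--bounding ones. In Section 4 we show
that the converse is true for all extensions.

\begin{notation}
Our general references are \cite{BJ} and \cite{Bl}.
\begin{enumerate}
\item Models are transitive models of ZFC. Borel sets and maps are identified
with their codes. A set is null (meager) in a model if it is covered by a null
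(meager) Borel set coded there.
\item $\mu$ and $\mu^2$ are the usual measures on $\can$ and $\can\times\can$,
and $H_x=\{y:(x,y)\in H\}$. The length of a sequence $\sigma$ is $\lh(\sigma)$.
\item For $e,f\in\baire$, $e=^\infty f$ means that $e(n)=f(n)$ for infinitely
many $n$, and $e\ne^*f$ is its negation. We call $e$ \emph{infinitely equal}
over $\V$ if $e=^\infty f$ for all $f\in\V\cap\baire$, and \emph{eventually
different} over $\V$ if $e\ne^*f$ for all such $f$.
\item For a partition $\bar I=\langle I_j:j\in\omega\rangle$ of $\omega$ into
consecutive finite intervals and $z\in\can$, put
\[M(\bar I,z)=\{y\in\can:(\forall^\infty j)(y\rest I_j\ne z\rest I_j)\}.\]
These sets are meager, and every meager set is contained in one of them.
\item $\bar I^*$ is the interval partition with $|I^*_j|=j+1$. By the
Borel--Cantelli lemma, $\mu(M(\bar I^*,z))=1$ for every $z$.
\end{enumerate}
\end{notation}

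\section{Adding names for random and Cohen reals}

We begin with pairs of models. The theorems of this section should be compared
with the following results; see also \cite{Car} for a recent account of
Pawlikowski's work.

\begin{theorem}\label{old}
Let $\V\subseteq\V^*$ be models and let $r$ be random over $\V^*$.
\begin{enumerate}
\item {\rm (Krawczyk; see \cite{Paw86})} If $\V^*$ has a dominating real over
$\V$, then $\V^*[r]$ has a random real over $\V[r]$.
\item {\rm (\cite[2.3, 2.5]{BRS00})} The same conclusion holds if, for some
increasing $f\in\V\cap\baire$, a member of $\V^*\cap\prod_nf(n)$ is eventually
different over $\V$.
\item {\rm (\cite{Paw86})} If $\V^*$ has a Cohen real over $\V$, then
$\V^*[r]$ has a Cohen real over $\V[r]$.
\end{enumerate}
\end{theorem}

\begin{definition}
\begin{enumerate}
\item A \emph{test} is a sequence $\bar U=\langle U_m:m\in\omega\rangle$ of
open subsets of $\can\times\can$ with $\mu^2(U_m)\le4^{-m}$. We write
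$H(\bar U)=\bigcap_mU_m$.
\item Let $b(k)=(k+1)8^k$. A \emph{tree slalom} is a function
$S:\omega^{<\omega}\to[\omega]^{<\omega}$ with $|S(\sigma)|\le b(\lh(\sigma))$
for all $\sigma$. A function $a\in\baire$ \emph{avoids} $S$ if
$a(k)\notin S(a\rest k)$ for all but finitely many $k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{random}
Let $\V\subseteq\V^*$ be models and let $r$ be random over $\V^*$. The
following are equivalent.
\begin{enumerate}
\item $\V^*$ has an eventually different real over $\V$.
\item For some strictly increasing $a\in\V^*\cap\baire$, the real $r\circ a$
is random over $\V[r]$.
\item $\V^*[r]$ has a random real over $\V[r]$.
\item $\V[r]\cap\can$ is meager in $\V^*[r]$.
\item $\V\cap\can$ is meager in $\V^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cohen}
Let $\V\subseteq\V^*$ be models and let $r$ be random over $\V^*$. The
following are equivalent.
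\begin{enumerate}
\item $\V^*$ has an infinitely equal real over $\V$.
\item $\V^*[r]$ has a Cohen real over $\V[r]$.
\item $\V[r]\cap\can$ is null in $\V^*[r]$.
\item $\V^*[r]$ has a Cohen real over $\V$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (4) and (5) in \ref{random} was known
\cite{Bar87,Paw86,BRS96}, as were the implications
(2)$\Rightarrow$(3)$\Rightarrow$(4). The new implications are
(1)$\Rightarrow$(2) in \ref{random}, and (1)$\Rightarrow$(2) and
(3)$\Rightarrow$(1) in \ref{cohen}. We give all the proofs.

\begin{proof}[Proof of \ref{random} and \ref{cohen}]
Both theorems follow from three claims, which are theorems of ZFC and do not
mention models. Each claim defines certain objects from given data. Every
choice in these definitions is made from a countable set with a fixed
recursive enumeration, and we always take the first admissible element. Since
the measure of a Borel set is absolute, the definitions are absolute. In
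particular, \emph{the objects belong to every model containing the data}.

The first claim applies Bartoszy\'nski's coding of slaloms \cite{Bar87} along
a tree.

\begin{claim}\label{avoid}
One can assign a strictly increasing $a_e\in\baire$ to each $e\in\baire$, and
a function $f_S\in\baire$ to each tree slalom $S$, so that
\[e\ne^*f_S\quad\Rightarrow\quad a_e\text{ avoids }S.\]
\end{claim}

\noindent\emph{Proof of the claim:}
Fix a recursive partition $\langle W_\sigma:\sigma\in\omega^{<\omega}\rangle$
of $\omega$ with $|W_\sigma|=b(\lh(\sigma))$. Fix also, recursively,
injections $\pi_\sigma:\omega^{W_\sigma}\to\omega$ whose values exceed all
entries of $\sigma$. Define $a_e$ by
\[a_e(k)=\pi_\sigma(e\rest W_\sigma),\qquad\text{where }\sigma=a_e\rest k.\]
Given $S$ and $\sigma$, at most $|W_\sigma|$ functions
$t\in\omega^{W_\sigma}$ satisfy $\pi_\sigma(t)\in S(\sigma)$. So we may choose
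$f_S\rest W_\sigma$ to agree with each of them at some point. If
$a_e(k)\in S(a_e\rest k)$, then $e$ and $f_S$ agree at a point of
$W_{a_e\rest k}$. These sets are disjoint for distinct $k$, and the claim
follows.
\medskip

In the next claim we approach the graph of $x\mapsto x\circ a$ one coordinate
at a time, keeping the relative measure of an open set small. The forcing of
\cite[\S3]{BRS96} controls a generic function in a similar way. The point here
is that the number of bad choices at each step has a bound that does not
depend on the open set. It comes from Bessel's inequality, which Rodrigues
\cite{Rod} has used to bound the width of a slalom in his proof that the
rearrangement number is $\non(\M)$.

\begin{claim}\label{bessel}
One can assign a function $f_{\bar U}\in\baire$ to each test $\bar U$ so that
\[e\ne^*f_{\bar U}\quad\Rightarrow\quad
\mu\big(\{x:(x,x\circ a_e)\in H(\bar U)\}\big)=0.\]
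\end{claim}

\noindent\emph{Proof of the claim:}
For $\sigma\in\omega^k$ and Borel $U\subseteq\can\times\can$ let
\[C_\sigma=\{(x,y):(\forall j<k)(y(j)=x(\sigma(j)))\},\qquad
\nu_\sigma(U)=2^k\mu^2(U\cap C_\sigma).\]
Each section $(C_\sigma)_x$ is a basic clopen set of measure $2^{-k}$, so
$\nu_\sigma$ is a probability measure. Put
$\chi_{n,k}(x,y)=(-1)^{x(n)+y(k)}$. Then
$\mathbf 1_{C_{\sigma\conc\langle n\rangle}}
=\mathbf 1_{C_\sigma}\cdot(1+\chi_{n,k})/2$, and hence
\[\nu_{\sigma\conc\langle n\rangle}(U)-\nu_\sigma(U)
=2^k\int\mathbf 1_{U\cap C_\sigma}\,\chi_{n,k}\,d\mu^2.\]
For fixed $k$ the functions $\chi_{n,k}$, $n\in\omega$, are orthonormal in
$L^2(\mu^2)$. Bessel's inequality gives
\[\sum_{n\in\omega}
\big(\nu_{\sigma\conc\langle n\rangle}(U)-\nu_\sigma(U)\big)^2
\le4^k\mu^2(U\cap C_\sigma)\le2^k.\]
Thus the difference exceeds $2^{-k}$ for at most $8^k$ values of $n$. It
follows that
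\[S(\sigma)=\big\{n:(\exists m\le k)\big(
\nu_{\sigma\conc\langle n\rangle}(U_m)>\nu_\sigma(U_m)+2^{-k}\big)\big\},
\qquad k=\lh(\sigma),\]
defines a tree slalom. Let $f_{\bar U}=f_S$.

Suppose that $e\ne^*f_{\bar U}$, and write $a=a_e$. By \ref{avoid} there is
$k_0$ such that $a(k)\notin S(a\rest k)$ for all $k\ge k_0$. Fix $m\ge k_0$.
We have $\nu_{a\rest m}(U_m)\le2^m4^{-m}$, so for every $k\ge m$
\begin{equation}\tag{$\oplus$}
\nu_{a\rest k}(U_m)\le2^{-m}+\sum_{j=m}^{k-1}2^{-j}\le3\cdot2^{-m}.
\end{equation}
Let $\nu$ be the Borel measure $\nu(U)=\mu(\{x:(x,x\circ a)\in U\})$, and let
$D\subseteq U_m$ be clopen. Take $k\ge m$ so large that membership of $(x,y)$
in $D$ depends only on $x$ and $y\rest k$. Then $(C_{a\rest k})_x$ is
contained in $D_x$ if $(x,x\circ a)\in D$, and is disjoint from $D_x$
otherwise. By Fubini's theorem and $(\oplus)$,
\[\nu(D)=\nu_{a\rest k}(D)\le3\cdot2^{-m}.\]
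As $U_m$ is an increasing union of clopen sets, $\nu(U_m)\le3\cdot2^{-m}$.
This holds for all $m\ge k_0$, so $\nu(H(\bar U))=0$, as claimed.
\medskip

The third claim builds a Cohen real from guesses of finite pieces of it. The
obstacle is that a wrong guess may overlap a correct one. In the classical
argument \cite{Bar87} this is overcome by a second round of guessing. We let
each guess offer many intervals and select one of them at random.

\begin{claim}\label{intervals}
One can assign a continuous $G_e:\can\to\can$ to each $e\in\baire$, and a
function $g_{\bar I,Z}\in\baire$ to each interval partition $\bar I$ and Borel
map $Z:\can\to\can$, so that
\[e=^\infty g_{\bar I,Z}\quad\Rightarrow\quad
\mu\big(\{x:G_e(x)\in M(\bar I,Z(x))\}\big)=0.\]
\end{claim}

\noindent\emph{Proof of the claim:}
Let $Q_n$ be the set of all sequences $\langle(J_i,p_i):i<2^n\rangle$ such that
\begin{itemize}
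\item the $J_i$ are pairwise disjoint nonempty finite intervals with
$\min J_i\ge n$;
\item each $p_i:\can\to2^{J_i}$ is continuous.
\end{itemize}
This set is countably infinite; fix recursive bijections $q_n:\omega\to Q_n$.
Reading disjoint blocks of $n$ binary digits, fix continuous maps
$\rho_n:\can\to\{0,\dots,2^n-1\}$ which are independent and uniformly
distributed with respect to $\mu$.

Given $e$, write $q_n(e(n))=\langle(J^n_i,p^n_i):i<2^n\rangle$ and
$J^n(x)=J^n_{\rho_n(x)}$. Say that $n$ is \emph{free at $x$} if $J^n(x)$ is
disjoint from $J^m(x)$ for all $m<n$. The intervals $J^n(x)$ with $n$ free at
$x$ are pairwise disjoint, so we may put
\[G_e(x)\rest J^n(x)=p^n_{\rho_n(x)}(x)\qquad\text{for $n$ free at $x$},\]
and let $G_e(x)$ be $0$ elsewhere. Only indices $n\le\ell$ affect
$G_e(x)(\ell)$, so $G_e$ is continuous.

Let $N_n$ be the set of $x$ at which $n$ is not free. We show that
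\begin{equation}\tag{$\otimes$}
\lim_{n\to\infty}\mu(N_n)=0.
\end{equation}
Let $m<n$. If two intervals meet, then one of them contains the minimum of the
other. Each $\min J^m_i$ lies in at most one $J^n_{i'}$, and each
$\min J^n_{i'}$ lies in at most one $J^m_i$. So at most $2^m+2^n$ pairs
$(i,i')$ satisfy $J^m_i\cap J^n_{i'}\ne\emptyset$. By independence,
\[\mu\big(\{x:J^m(x)\cap J^n(x)\ne\emptyset\}\big)
\le\frac{2^m+2^n}{2^{m+n}}\le2^{1-m}.\]
Now fix $m_0$. If $n$ exceeds every element of the finitely many intervals
$J^m_i$ with $m<m_0$, then $J^n(x)$ meets none of them. For such $n$ we get
$\mu(N_n)\le\sum_{m\ge m_0}2^{1-m}=2^{2-m_0}$. This proves $(\otimes)$.

Given $\bar I$ and $Z$, choose $g_{\bar I,Z}(n)$ so that
$q_n(g_{\bar I,Z}(n))=\langle(J_i,p_i):i<2^n\rangle$ has the following
properties: every $J_i$ is an interval of $\bar I$, and the set
\[E_n=\{x:(\exists i<2^n)(p_i(x)\ne Z(x)\rest J_i)\}\]
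has measure at most $2^{-n}$. This is possible because Borel sets can be
approximated in measure by clopen sets.

Suppose that $A=\{n:e(n)=g_{\bar I,Z}(n)\}$ is infinite. By $(\otimes)$,
$\mu(N_n\cup E_n)\to0$, so $\bigcap_{n\in A\setminus k}(N_n\cup E_n)$ is null
for every $k$. Thus for almost every $x$ there are infinitely many $n\in A$
with $x\notin N_n\cup E_n$. For each such $n$, the set $J^n(x)$ is an interval
of $\bar I$ with minimum at least $n$, and $G_e(x)$ and $Z(x)$ agree on it.
Hence $G_e(x)\notin M(\bar I,Z(x))$, and the claim is proved.
\medskip

We return to the models. The real $r$ is random over both $\W=\V$ and
$\W=\V^*$, and we use three standard facts about $\W[r]$.
\begin{enumerate}
\item[(i)] Each element of $\can$ or $\baire$ in $\W[r]$ is $Z(r)$ for a Borel
map $Z$ coded in $\W$.
\item[(ii)] Each null Borel set coded in $\W[r]$ is contained in $H(\bar U)_r$
for a test $\bar U\in\W$.
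\item[(iii)] Each meager Borel set coded in $\W[r]$ is contained in
$M(\bar I,Z(r))$ for some $\bar I,Z\in\W$.
\end{enumerate}
For (i) and (ii) see \cite[1.2]{BRS96}. For (iii), start with a cover
$M(\bar J,z)$ in $\W[r]$. Since $\B$ is $\baire$--bounding, there is
$\bar I\in\W$ each of whose intervals contains an interval of $\bar J$. Then
$M(\bar J,z)\subseteq M(\bar I,z)$, and (i) applies to $z$. Inclusions between
Borel sets are absolute, so (ii) and (iii) remain true when the codes are
evaluated in $\V^*[r]$.

Below, the claims are applied inside $\V^*$. The null sets they provide are
coded in $\V^*$, so they do not contain $r$.
\medskip

\noindent\emph{The implications of \ref{random}.}

(1)$\Rightarrow$(2). Let $e\in\V^*$ be eventually different over $\V$. For
every test $\bar U\in\V$ we have $f_{\bar U}\in\V$, so
$r\circ a_e\notin H(\bar U)_r$ by \ref{bessel}. By (ii), $r\circ a_e$ is
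random over $\V[r]$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). This is Rothberger's argument. If $s$ is random over
$\V[r]$ and $y\in\V[r]\cap\can$, then $s\in M(\bar I^*,y)$, that is,
$y\in M(\bar I^*,s)$.

(4)$\Rightarrow$(1). By (iii), $\V[r]\cap\can\subseteq M(\bar I,Z(r))$ for
some $\bar I,Z\in\V^*$. Suppose that $e\in\V$ and $e=^\infty g_{\bar I,Z}$.
Then $G_e(r)\in\V[r]$, while $G_e(r)\notin M(\bar I,Z(r))$ by \ref{intervals}.
This is impossible, so $g_{\bar I,Z}\in\V^*$ is eventually different over $\V$.

(1)$\Rightarrow$(5) holds because $\{f\in\baire:f\ne^*e\}$ is meager and
$\baire$ is canonically homeomorphic to a co-countable subset of $\can$.

(5)$\Rightarrow$(1). This is Bartoszy\'nski's argument. Assume that (1) fails.
Then, for each sequence of nonempty countable sets $Y_n$ in $\V$, every member
of $\V^*\cap\prod_nY_n$ agrees infinitely often with a member of
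$\V\cap\prod_nY_n$. Let $\bar I,z\in\V^*$. We obtain
$\langle(J_n,s_n):n\in\omega\rangle\in\V$, where $J_n$ is a finite interval
with $\min J_n\ge n$ and $s_n\in2^{J_n}$, such that
\[A=\{n:J_n\text{ is an interval of }\bar I\text{ and }s_n=z\rest J_n\}\]
is infinite. In $\V$ choose an interval partition $\bar L$ such that
$J_n\subseteq L_i\cup L_{i+1}$ whenever $n\in L_i$. Guessing again, we obtain
$\langle T_k:k\in\omega\rangle\in\V$, where $T_k$ consists of $3k+1$ integers
from distinct intervals of $\bar L$, such that $T_k\subseteq A$ for infinitely
many $k$. In $\V$ pick recursively $n_k\in T_k$ whose $\bar L$--interval is
neither equal nor adjacent to that of any $n_j$ with $j<k$. The $J_{n_k}$ are
pairwise disjoint, so some $y\in\V\cap\can$ extends all $s_{n_k}$. Then
$y\notin M(\bar I,z)$. Hence (5) fails.
\medskip

\noindent\emph{The implications of \ref{cohen}.}

(1)$\Rightarrow$(2). Let $e\in\V^*$ be infinitely equal over $\V$. For all
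$\bar I,Z\in\V$ we have $g_{\bar I,Z}\in\V$, so $G_e(r)\notin M(\bar I,Z(r))$
by \ref{intervals}. By (iii), $G_e(r)$ is Cohen over $\V[r]$.

(2)$\Rightarrow$(3). If $c$ is Cohen over $\V[r]$ and $y\in\V[r]\cap\can$,
then $c\notin M(\bar I^*,y)$. So $y$ lies in the null set
$\can\setminus M(\bar I^*,c)$.

(3)$\Rightarrow$(1). By (ii), $\V[r]\cap\can\subseteq H(\bar U)_r$ for a test
$\bar U\in\V^*$. Suppose that $e\in\V$ and $e\ne^*f_{\bar U}$. Then
$r\circ a_e\in\V[r]$, while $r\circ a_e\notin H(\bar U)_r$ by \ref{bessel}.
This is impossible, so $f_{\bar U}\in\V^*$ is infinitely equal over $\V$.

(2)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). We follow \cite[2.1]{BRS96}. A Cohen real yields an
infinitely equal real $Z(r)$ over $\V$, with $Z:\can\to\baire$ coded in
$\V^*$. In $\V^*$ define a tree slalom by
\[S(\sigma)=\big\{n:\mu(\{x:Z(x)(k)=n\})>2^{-k}\big\},\qquad k=\lh(\sigma).\]
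If $e\in\V$ and $e\ne^*f_S$, then $a_e\in\V$ avoids $S$. The Borel--Cantelli
lemma then gives $Z(r)\ne^*a_e$, a contradiction. So $f_S$ is infinitely equal
over $\V$.
\end{proof}

By \ref{random}, a forcing notion makes the ground model reals meager exactly
when it adds a $\B$--name for a random real over $\V^{\B}$. Thus
\cite[3.9]{BRS00} needs neither properness nor the bounding property.

Theorem \ref{cohen} has a consequence for Fremlin's problem about ``half a
Cohen real''. Zapletal \cite{Zap} solved that problem by constructing a proper
forcing which adds an infinitely equal real but no Cohen real.

\begin{corollary}\label{half}
For every forcing notion $\mathbb P$, the iteration $\mathbb P*\dot\B$ adds a
Cohen real if and only if $\mathbb P$ adds an infinitely equal real. In
particular, there is a proper $\mathbb P$ which adds no Cohen real although
$\mathbb P*\dot\B$ adds one.\qed
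\end{corollary}

So the converse of \ref{old}(3) is false. That converse is listed in
\cite[(R7)]{Car} with a reference to \cite{BRS96}. What \cite{BRS96} proves is
the preservation of the cardinal $\cov(\M)$, by an argument about infinitely
equal reals, and this is not affected.

\section{The values of $\cov^\star(\N)$ and $\non^\star(\N)$}

We now pass from models to cardinals. We need the following characterizations,
due to Bartoszy\'nski \cite{Bar87} (see \cite[2.4.1, 2.4.7]{BJ}):
\begin{align*}
\non(\M)&=\min\{|E|:E\subseteq\baire\ \&\ 
(\forall f\in\baire)(\exists e\in E)(e=^\infty f)\},\\
\cov(\M)&=\min\{|E|:E\subseteq\baire\ \&\ 
(\forall f\in\baire)(\exists e\in E)(e\ne^*f)\}.
\end{align*}

\begin{theorem}\label{main}
$\cov^\star(\N)=\non(\M)$ and $\non^\star(\N)=\cov(\M)$.
\end{theorem}

\begin{proof}
For each null $H\subseteq\can\times\can$ choose a test $\bar U$ with
$H\subseteq H(\bar U)$, and write $f_H=f_{\bar U}$. Let $F_e(x)=x\circ a_e$.
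By \ref{bessel},
\[e\ne^*f_H\quad\Rightarrow\quad(x,F_e(x))\notin H\text{ for almost every }x.\]
If $\mathcal A$ consists of fewer than $\non(\M)$ null sets, then some $e$
satisfies $e\ne^*f_H$ for all $H\in\mathcal A$. The map $F_e$ shows that
$\mathcal A$ is not a witness for $\cov^\star(\N)$. Hence
$\cov^\star(\N)\ge\non(\M)$. If $E$ is as in the formula for $\cov(\M)$, then
$\{F_e:e\in E\}$ is a witness for $\non^\star(\N)$. Hence
$\non^\star(\N)\le\cov(\M)$.

The other two inequalities are known, and they also follow from
\ref{intervals}. The set $H_e=\{(x,y):y\notin M(\bar I^*,G_e(x))\}$ is null,
and for every Borel map $F$
\[e=^\infty g_{\bar I^*,F}\quad\Rightarrow\quad
(x,F(x))\in H_e\text{ for almost every }x.\]
If $E$ is as in the formula for $\non(\M)$, then $\{H_e:e\in E\}$ is a witness
for $\cov^\star(\N)$. If $|\mathcal F|<\cov(\M)$, then some $e$ satisfies
$e=^\infty g_{\bar I^*,F}$ for all $F\in\mathcal F$, and $H_e$ shows that
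$\mathcal F$ is not a witness for $\non^\star(\N)$.
\end{proof}

Adding a random real does not change $\non(\M)$ or $\cov(\M)$
\cite[2.1]{BRS96}. Together with \ref{star} this gives:

\begin{corollary}\label{diagram}
In $\V^{\B}$,
\[\cov(\N)=\non(\M)=\non(\M)^{\V}\quad\text{and}\quad
\non(\N)=\cov(\M)=\cov(\M)^{\V}.\qed\]
\end{corollary}

The other entries of Cicho\'n's diagram keep their values
\cite[1.1, 2.1]{BRS96}, so the diagram of $\V$ determines that of $\V^{\B}$.
Also, $\cov(\N)$ has uncountable cofinality in $\V^{\B}$, because $\non(\M)$
always does. In general $\cov(\N)$ may have countable cofinality \cite{Sh}.

\begin{remark}
The earlier lower bound $\max\{\gb,\kappa^*\}$ can be smaller than the true
value. Iterate eventually different forcing $\omega_2$ times with finite
support over a model of CH. The extension satisfies $\gb=\aleph_1$ and
$\non(\M)=\aleph_2$ (see \cite{Mil81,BJ}). It also satisfies
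$\kappa^*=\aleph_1$, by the following standard argument.

A given $f$ lies in an intermediate model satisfying CH, and every real lies
in a $\sigma$--centered extension of that model. Let $\dot\eta$ name a member
of $\prod_nf(n)$, and let $P_i$, $i\in\omega$, be the centered pieces. For all
$i,n$ there is $\eta_i(n)<f(n)$ such that no condition in $P_i$ forces
$\dot\eta(n)\ne\eta_i(n)$. A function which agrees infinitely often with every
$\eta_i$ is then forced to agree infinitely often with $\dot\eta$. So the
$\aleph_1$ members of $\prod_nf(n)$ in the intermediate model form a witness
for $f$.
\end{remark}

Larger measure algebras can be handled as well. Let $\B_\kappa$ be the measure
algebra of $2^\kappa$. Let $\theta(\kappa)$ be the least size of a family of
countable subsets of $\kappa$ such that every countable subset of $\kappa$ is
contained in one of its members.

\begin{theorem}\label{many}
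For every infinite cardinal $\kappa$, the model $\V^{\B_\kappa}$ satisfies
$\non(\N)=\cov(\M)$ and
\[\cov(\N)=\non(\M)=\max\{\non(\M)^{\V},\theta(\kappa)^{\V}\}.\]
\end{theorem}

\begin{proof}
Let $R\in2^\kappa$ be the generic function and $\theta=\theta(\kappa)^{\V}$.
The model $\V[R]$ arises from $\V[R\rest(\kappa\setminus\omega)]$ by adding
one random real. By \ref{diagram}, it satisfies $\cov(\N)=\non(\M)$ and
$\non(\N)=\cov(\M)$. It remains to compute the first value.

Fix in $\V$ a witness $\mathcal C$ for $\theta$ consisting of infinite sets.
Every real of $\V[R]$ lies in $\V[R\rest C]$ for some $C\in\mathcal C$. By
\ref{diagram}, the reals of each of these models are covered by
$\non(\M)^{\V}$ null Borel sets. So $\cov(\N)\le\max\{\non(\M)^{\V},\theta\}$
in $\V[R]$.

Next, let $\dot h_\xi$, $\xi<\delta$, be names for members of $\baire$, where
$\delta<\non(\M)^{\V}$. For $\sigma\in\omega^k$ let $S_\xi(\sigma)$ be the set
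of $n$ such that the Boolean value of $\dot h_\xi(k)=n$ has measure greater
than $2^{-k}$. Each $S_\xi$ is a tree slalom. Choose $e\in\V$ with
$e\ne^*f_{S_\xi}$ for all $\xi$. By \ref{avoid} and the Borel--Cantelli lemma,
$a_e\ne^*\dot h_\xi$ is forced for all $\xi$. So $\non(\M)\ge\non(\M)^{\V}$ in
$\V[R]$.

Finally, let $\dot N_\xi$, $\xi<\delta$, be names for null Borel sets, where
$\delta<\theta$. Work in $\V$. Choose countable $C_\xi\subseteq\kappa$ such
that $\dot N_\xi$ is forced to be coded in $\V[R\rest C_\xi]$. Fix a bijection
$\pi:\kappa^{<\omega}\to\kappa$, and let $D_\xi$ be the countable set of all
entries of sequences in $\pi^{-1}[C_\xi]$. As $\delta<\theta$, there is
$c\in\kappa^\omega$ whose range is contained in no $D_\xi$. The function
$a(k)=\pi(c\rest k)$ is injective, and its range meets each $C_\xi$ in a
finite set. So a tail of $R\circ a$ is random over $\V[R\rest C_\xi]$, and
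hence so is $R\circ a$. Thus $R\circ a$ belongs to none of the given null
sets, and $\cov(\N)\ge\theta$ in $\V[R]$.
\end{proof}

\section{Large sets from eventually different reals}

In \cite[4.1]{BRS00} a $(2,0)$--large set is obtained from an eventually
different real that is bounded by a ground model function. Claim \ref{avoid}
removes the bound.

\begin{theorem}\label{large}
Let $\V\subseteq\V^*$ be models. Then $\V^*$ has a $(2,0)$--large set over
$\V$ if and only if $\V\cap\can$ is meager in $\V^*$. That is, the extension
has the $R^\exists_0$--localization property exactly when $\V\cap\can$ is not
meager in $\V^*$.
\end{theorem}

\begin{proof}
For a sequence $\bar K=\langle K_n:n\in\omega\rangle$ of disjoint two-element
sets let
\[S_{\bar K}(\sigma)=\bigcup\{K_n:K_n\cap\ran(\sigma)\ne\emptyset\}.\]
This is a tree slalom, since $|S_{\bar K}(\sigma)|\le2\,\lh(\sigma)$. If
$K_n=\{a(j),a(k)\}$ with $j<k$, then $a(k)\in S_{\bar K}(a\rest k)$. Hence, by
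\ref{avoid},
\begin{equation}\tag{$\odot$}
e\ne^*f_{S_{\bar K}}\quad\Rightarrow\quad
\omega\setminus\ran(a_e)\text{ meets all but finitely many }K_n.
\end{equation}

Suppose that $\V\cap\can$ is meager in $\V^*$. By \ref{random}, some
$e\in\V^*$ is eventually different over $\V$. The set
$X=\omega\setminus\ran(a_e)$ is co-infinite, and $(\odot)$ applies to every
$\bar K\in\V$. Taking $K_n=\{2n,2n+1\}$ shows that $X$ is infinite. So $X$ is
$(2,0)$--large.

The other direction is known from \cite{RS96}; here is a proof. Suppose that
$\V\cap\can$ is not meager in $\V^*$, and let $X\in\V^*$ be co-infinite. There
is no eventually different real over $\V$ in $\V^*$. So there is
$\langle T_n:n\in\omega\rangle\in\V$ with $T_n\in[\omega]^{2n+2}$ such that
$T_n\cap X=\emptyset$ for infinitely many $n$. In $\V$ choose recursively
disjoint two-element sets $K_n\subseteq T_n$. They show that $X$ is not
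$(2,0)$--large.
\end{proof}

\begin{definition}[\cite{RS96}]
Consider partitions of $\omega$ into infinitely many pieces, each with at least
two elements. The cardinal $\gd(R^\exists_0)$ is the least size of a family of
such partitions with the following property: every infinite co-infinite
$X\subseteq\omega$ misses infinitely many pieces of some partition in the
family.
\end{definition}

The earlier bounds were
$\max\{\gb,\kappa^*\}\le\gd(R^\exists_0)\le\non(\M)$; see \cite[3.1]{RS96} and
\cite[4.3]{BRS00}.

\begin{corollary}
$\gd(R^\exists_0)=\non(\M)$.
\end{corollary}

\begin{proof}
Take fewer than $\non(\M)$ partitions, including the one into the pairs
$\{2n,2n+1\}$. Shrink every piece to a two-element set. One function $e$
satisfies the hypothesis of $(\odot)$ for all the resulting sequences. Then
$\omega\setminus\ran(a_e)$ is infinite and co-infinite, and it meets all but
finitely many pieces of each partition.
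\end{proof}

The same argument, applied to the tree slaloms
$\sigma\mapsto h[\ran(\sigma)]\cup h^{-1}[\ran(\sigma)]$ for permutations $h$
of $\omega$, shows that Banakh's cardinals
$\mathsf\Delta\le\mathsf\Sigma\le\non(\M)$ both equal $\non(\M)$. This is left
open in \cite{Ban}; we claim no priority for the observation.

\end{document}
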